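# Universal R-matrices without gamma functions: the Yangians of $\mathfrak{gl}(n|n)$ and $\mathfrak{osp}(2n+2|2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spill observed that the universal R-matrix of the $\mathfrak{gl}(2|2)$ Yangian contains no gamma functions on the fundamental representation. We determine how far this extends. We construct the universal R-matrix for $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2m|2n)$, with a closed formula for its Cartan part. With the quantum Berezinian set to one in the first case, it converges on all pairs of finite-dimensional representations if and only if the dual Coxeter number vanishes. For $\mathfrak{gl}(n|n)$ it is then rational on every such pair, reducible or not. For $\mathfrak{osp}(2n+2|2n)$ only square roots occur. Without the Berezinian constraint we give an exact criterion for rationality and compute the gamma function prefactor.

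## 1 Introduction

Yangian symmetry underlies the integrability of planar $\mathcal N=4$ Super Yang-Mills theory and of its magnon S-matrix [1, 2]. A Yangian fixes more than the matrix structure of scattering, because its universal R-matrix [3] also supplies a scalar factor for every pair of representations. For a simple Lie algebra the universal R-matrix is a series in the inverse spectral parameter that in general diverges, and its resummation involves gamma functions [4, 5]. Gautam, Toledano Laredo and Wendlandt proved that this cannot be avoided: no rational R-matrix on all finite-dimensional representations is natural and compatible with tensor products [6].

Superalgebras can behave differently. Spill [7] applied the Khoroshkin-Tolstoy formula [4] to $\mathfrak{gl}(2|2)$, found that the gamma functions cancel on the fundamental representation, and asked about other ranks and representations. Rej and Spill [8] computed the fundamental prefactor for $\mathfrak{sl}(m|n)$ and $\mathfrak{gl}(n|n)$, and found rational answers for $|m-n|\le1$. Related formulas appear in [9, 10]. The product over roots used in [7, 8] was conjectural, and the conjecture is now known to fail for simple Lie algebras of rank at least two [11].

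In this paper we treat all finite-dimensional representations and do not use that product. We first construct the universal R-matrix of $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2m|2n)$ from the RTT relation (Theorem 1). Next we decide on which $\mathfrak{gl}(m|n)$ representations it is rational (Theorem 2). Our main result (Theorem 3) is that it converges on all representations exactly when the dual Coxeter number is zero. In particular, the Yangian of $\mathfrak{gl}(n|n)$ with Berezinian one has the rational commutativity constraint that [6] excludes for simple Lie algebras. To our knowledge this is the first such family. The convergent cases include the projective version of $\mathfrak{gl}(4|4)$, and $\mathfrak{osp}(6|4)$, which underlie $\mathcal N=4$ Yang-Mills and $\mathcal N=6$ Chern-Simons theory.

Several ideas are borrowed. The recursion for the triangular factors and the twisting argument are adapted from [6]. Characterising the R-matrix through $T(u)$ follows Nazarov's treatment of $\mathfrak{gl}(N)$ [12]. The operators of section 4.2 are infinitesimal versions of the monodromy of difference equations used in [13]. Proposition 5 is related to the rationality theorem of [14] for quantum loop algebras, although its proof is different.

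Section 2 defines the Yangians, section 3 constructs the universal R-matrix, and section 4 evaluates it on representations.

## 2 The Yangians of $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(2m|2n)$

Let $V$ be a complex superspace with homogeneous basis $v_1,\dots,v_N$ and matrix units $e_{ij}$. Put $\sigma_i=+1$ for even $v_i$, $\sigma_i=-1$ for odd $v_i$, and $d_i=\sigma_1+\dots+\sigma_i$. Tensor products are graded, and $P$ is the graded permutation. We consider two cases, with $r=m+n$.

**Type A.** Here $\mathfrak g=\mathfrak{gl}(m|n)$, $N=r$, the first $m$ vectors are even, and $R(u)=1-P/u$.

**Type D.** Here $\mathfrak g=\mathfrak{osp}(2m|2n)$ and $N=2r$. The first $m$ vectors are even, the next $n$ are odd, and the invariant form pairs $v_i$ with $v_{i'}$, where $i'=N+1-i$. We set
$$R(u)=1-\frac Pu+\frac Q{u-\kappa},\qquad \kappa=m-n-1 .$$
The partial supertranspose $Q$ of $P$ has rank one. It acts only on the span of the $v_i\otimes v_{i'}$, where its diagonal entries are $\sigma_i$.

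The dual Coxeter number is proportional to $m-n$ in type A and to $\kappa$ in type D. We assume $m,n\ge1$. In type A, Lemmas 1–4 and Proposition 5 also hold for $mn=0$ and for any ordering of the basis.

The Yangian $Y$ is generated by the coefficients of $T(u)=\sum e_{ij}\otimes t_{ij}(u)$, where $t_{ij}(u)=\delta_{ij}+\sum_{p\geq1}t_{ij}^{(p)}u^{-p}$, subject to
$$R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v). \tag{1}$$
In type D we also impose $T(u)T^t(u+\kappa)=1$. With $0$ labelling the matrix space, we use the coproduct $\Delta T=T_{02}T_{01}$, opposite to the customary one.

The shift $\tau_s$ sends $T(u)$ to $T(u-s)$. We write $\Delta_s=(\tau_s\otimes\mathrm{id})\Delta$, similarly $\Delta_s^{\rm op}$, and $W(s)$ for the pullback of a module $W$ by $\tau_s$. The fundamental representation $\rho$ on $V$ is $T(u)\mapsto f(u)R(u)$. Here $f=1$ in type A, while $f(u)f(u+\kappa)=(1-u^{-2})^{-1}$ in type D.

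The Gauss decomposition is $T=FHE$, with $F$ lower unitriangular, $E$ upper unitriangular and $H=\mathrm{diag}(h_1,\dots,h_N)$. We use the following known facts [15–18].

* **(Y1)** The $t^{(1)}_{ij}$ span a copy of $\mathfrak g$, and $T(u)$ commutes with $x\otimes1+1\otimes x$ for $x\in\mathfrak g$.
* **(Y2)** For the filtration $\deg t^{(p)}_{ij}=p-1$, one has $\mathrm{gr}\,Y=U(\mathfrak g[z])$ as Hopf superalgebras.
* **(Y3)** For $i\le r$, the upper left $i\times i$ block of $T$ obeys the type A relation.
* **(Y4)** In type D, the product of the central $2\times2$ blocks of $F,H,E$ obeys (1) for $\mathfrak{osp}(0|2)$ [18, Theorem 3.47]. The R-matrix of $\mathfrak{osp}(0|2)$ is $\frac{u+1}{u+2}(1-2P/u)$.
* **(Y5)** In type A, the Berezinian $\mathrm{Ber}(u)=\prod_j h_j(u-\gamma_j)^{\sigma_j}$, with $\gamma_j=\min(d_{j-1},d_j)$, is central and group-like.

Put $Y^\flat=Y/(\mathrm{Ber}=1)$ in type A and $Y^\flat=Y$ in type D. In type A, $Y^\flat$ is the Yangian of $\mathfrak{sl}(m|n)$ for $m\neq n$ and of $\mathfrak{pgl}(n|n)$ for $m=n$. In all cases $\mathrm{gr}\,Y^\flat$ is the enveloping algebra of the current algebra of $\mathfrak g$ modulo its centre.

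For a series $g(u)=1+O(u^{-1})$ we define its transform $\widehat g(t)=O(t)$ by
$$\log g(u)=\widehat g(-\partial_u)\log u ,$$
and we write $q=e^t$. The transform of $\prod(u-\alpha)^{n_\alpha}$ is $\sum n_\alpha q^\alpha$, and that of $g(u-s)$ is $q^s\widehat g$. If $g$ has commuting coefficients and converges for large $u$, then $\widehat g(t)=\frac1{2\pi i}\oint e^{tu}g'g^{-1}du$ is entire. We put
$$\lambda_i=\widehat h_i,\qquad \varphi=\widehat f,\qquad a_i=q^{\sigma_i}-1,\qquad b=q+q^{-1}-2 .$$
Thus $\varphi=0$ in type A and $\varphi=-b/(1+q^{-\kappa})$ in type D. The transform of the Berezinian is $\zeta=\sum_j\sigma_jq^{\gamma_j}\lambda_j$.

On $v_k$ the series $\lambda_i$ has the eigenvalue
$$M_{ik}=\varphi+b\,[i>k]+a_i\,[i=k]+c_i\,[k=i'], \tag{2}$$
where a bracket is $1$ if its condition holds and $0$ otherwise. In type A there is no last term. In type D, for $j\le r$,
$$c_j=q^{\kappa-d_j}-q^{\kappa-d_{j-1}},\qquad c_{j'}(t)=-c_j(-t).$$

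To obtain (2), decompose $R(u)$ on each weight space of $V\otimes V$. On $v_i\otimes v_i$ it equals $1-\sigma_i/u$. On a pair $v_i\otimes v_k,\ v_k\otimes v_i$ of nonzero weight, the diagonal Gauss entries are $1$ and $1-u^{-2}$. On the zero weight space in type D, the $j$-th leading minor is $1+d_j/(u-\kappa)$ for $j\le r$, which gives $c_j$.

For the remaining entries, note that $\varphi(t)+\varphi(-t)=-b$ in type D. Hence $f(u)R(u)$ is inverse to $f(-u)R_{21}(-u)$. Comparing diagonal Gauss factors gives $c_{j'}$ through the first of the identities
$$M_{ik}(t)+M_{ki}(-t)=0\ \ \text{(type D)},\qquad M_{ik}(t)+M_{ki}(-t)=b\ \ \text{(type A)}. \tag{3}$$
The second follows directly from (2).

## 3 The universal R-matrix

The universal R-matrix has the form
$$\mathcal R(s)=J_{21}(-s)^{-1}\,\mathcal R_H(s)\,J(s),$$
$$\mathcal R_H(s)=\exp\big(\Theta(\partial_s)\log s\big),\qquad \Theta(t)=\sum_{k=1}^r y_k(t)\otimes\lambda_k(-t). \tag{4}$$
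The triangular factor $J$ is defined in (7) below. The series $y_k\in Y[[t]]$ are the solution of
$$\lambda_i=\sum_{k\le r}M_{ik}\,y_k\qquad(i\le r).$$
This solution exists because the $r\times r$ matrix is $t\,\mathrm{diag}(\sigma_i)+O(t^2)$. In type A the partial sums $S_i=y_1+\dots+y_i$ obey $S_i=\lambda_i/a_i+q^{-\sigma_i}S_{i-1}$, so
$$y_k=\frac{\lambda_k}{a_k}+(q^{-\sigma_k}-1)S_{k-1},\qquad S_i=\sum_{j\le i}q^{d_j-d_i}\frac{\lambda_j}{a_j},\qquad S_N=\frac{q^{1-d_N}\zeta}{q-1}. \tag{5}$$

**Theorem 1.** *The series $\mathcal R(s)\in1+s^{-1}(Y\otimes Y)[[s^{-1}]]$ satisfies $(\rho\otimes\mathrm{id})\mathcal R(s)=T(s)$, $(\tau_a\otimes\tau_c)\mathcal R(s)=\mathcal R(s+a-c)$ and*
$$\mathcal R(s)\Delta_s(\cdot)=\Delta^{\rm op}_s(\cdot)\mathcal R(s),\qquad(\Delta\otimes\mathrm{id})\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad(\mathrm{id}\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}. \tag{6}$$
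*Its image over $Y^\flat$ is the only series $1+O(s^{-1})$ satisfying (6), and this image obeys $\mathcal R_{21}(-s)\mathcal R(s)=1$.*

The rest of this section proves the theorem.

### 3.1 The triangular factors

Grade $Y$ by the eigenvalues of $\mathrm{ad}\,\xi$, where $\xi=\mathrm{diag}(N+1-2i)\in\mathfrak g$. The off-diagonal entries of $F$ have positive degree and those of $E$ have negative degree. Call an element of $Y\otimes Y$ *positive* if it is a sum of terms of bidegree $(\beta,-\beta)$ with $\beta>0$.

With subscripts labelling tensor factors, $\Delta T=F_2H_2(E_2F_1)H_1E_1$. The diagonal Gauss entries of the bracket have total degree zero. They are built from elements of positive degree in the first factor and of negative degree in the second. Therefore $\Delta h_i-h_i\otimes h_i$ is positive.

Write $\log h_i=\ell_{i,0}u^{-1}+\ell_{i,1}u^{-2}+\cdots$. Express $\xi$ as a linear combination of the $\ell_{i,0}$, and let $X$ be the same combination of the $\ell_{i,1}$. Then $\tau_sX=X+s\xi$. Since $X$ is a combination of the $t_{ii}^{(2)}$ plus a quadratic expression in $\mathfrak g$, we have
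$$\Delta_sX=D+\omega,\qquad D=X\otimes1+1\otimes X+s\,\xi\otimes1,$$
with $\omega\in\mathfrak g\otimes\mathfrak g$ positive. Define $J(s)=1+\sum_{\beta>0}J_\beta$, with $J_\beta$ of bidegree $(\beta,-\beta)$, by $J(D+\omega)=DJ$. This is the recursion
$$\big(\beta s+\mathrm{ad}(X\otimes1+1\otimes X)\big)J_\beta=(J\omega)_\beta . \tag{7}$$

It has a unique solution, and the order of $J_\beta$ in $s^{-1}$ tends to infinity with $\beta$. On finite-dimensional modules only finitely many $\beta$ contribute, so **$J(s)$ is rational** there. Since $J$ has total degree zero, uniqueness gives $(\tau_a\otimes\tau_c)J(s)=J(s+a-c)$. For the same reason $J_{21}(-s)$ conjugates $\Delta_s^{\rm op}X$ to $D$.

**Lemma 1.** *We have $(\rho\otimes\mathrm{id})J(s)=E(s)$ and $(\rho\otimes\mathrm{id})J_{21}(-s)^{-1}=F(s)$. The coefficients of all $h_i(u)$ commute, and*
$$J(s)\,\Delta_s(\lambda_i)\,J(s)^{-1}=q^s\lambda_i\otimes1+1\otimes\lambda_i. \tag{8}$$
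*The same equation holds with $J_{21}(-s)$ and $\Delta_s^{\rm op}$.*

*Proof.* A Laurent series in $s^{-1}$ of total degree zero that commutes with $D$ has bidegree $(0,0)$. To see this, take the leading coefficient in $s$ of any other component.

Relation (1) says that $T(s)$ intertwines $(\rho\otimes\mathrm{id})\Delta_s$ and $(\rho\otimes\mathrm{id})\Delta_s^{\rm op}$. Hence $J_{21}(-s)T(s)J(s)^{-1}$, with $\rho$ applied to the first factor, commutes with $D$ and is diagonal. Uniqueness of the Gauss decomposition identifies the three factors, and we also get $[h_i,X]=0$.

It follows that $J\Delta_s(h_i(u))J^{-1}$ commutes with $D$. It therefore equals its $(0,0)$ component $h_i(u-s)\otimes h_i(u)$. The same holds for the opposite coproduct. Thus $H(s)$ commutes with $\rho(h_i(u-s))\otimes h_i(u)$, which gives $[h_j(s),h_i(u)]=0$. Taking logarithms gives (8). ∎

### 3.2 The Cartan factor

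**Lemma 2.** *The modules $V(z_1)\otimes\dots\otimes V(z_k)$, $k\geq0$, separate the elements of $Y$. A $\mathbb C[[t]]$-linear relation among the $\lambda_i$ that holds on $V$ holds in $Y$.*

*Proof.* The top-degree part in $z_1,\dots,z_k$ of the action of an element is the action of its symbol in $U(\mathfrak g[z])$ on a tensor product of evaluation modules. The common kernel of the latter modules is a coideal that meets $\mathbb C\oplus\mathfrak g[z]$ trivially. It is therefore zero [19, Theorem 5.3.1].

By (8), a linear relation that holds on $W$ and $W'$ holds on $W(z)\otimes W'$ for generic $z$, and hence for all $z$. This proves the second claim. ∎

In type D we obtain the known relations (cf. [18])
$$\lambda_{1'}=-q^{-\kappa}\lambda_1,\qquad \lambda_j-\lambda_{j+1}=q^{\kappa-d_j}\big(\lambda_{(j+1)'}-\lambda_{j'}\big)\quad(j<r). \tag{9}$$
The first follows from $h_N(u)^{-1}=(T(u)^{-1})_{NN}=t_{11}(u+\kappa)$. For the second, (2) shows that on $v_j,v_{j+1},v_{(j+1)'},v_{j'}$ both sides equal, respectively,
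$$1-q^{-\sigma_j},\qquad1-q^{\sigma_{j+1}},\qquad q^{\kappa-d_j}(1-q^{-\sigma_{j+1}}),\qquad q^{\kappa-d_j}(1-q^{\sigma_j}).$$
Both sides vanish on the other basis vectors, so Lemma 2 applies.

Thus in both types every $\lambda_l$ can be written as $\sum_{k\le r}C_{lk}(t)\lambda_k$. Evaluating on $v_1,\dots,v_r$ shows that
$$\lambda_l=\sum_{k\le r}M_{lk}\,y_k\qquad\text{for all }l\le N. \tag{10}$$

We claim that $y_k(t)$ acts on $v_l$ by $C_{lk}(-t)$. For $l\le r$ both are $\delta_{kl}$. For $l>r$ we have $M_{li}=\sum_kC_{lk}M_{ki}$. By (3) this becomes $M_{il}(t)=\sum_kM_{ik}(t)C_{lk}(-t)$, which proves the claim.

Consequently $(\rho\otimes\mathrm{id})\Theta=\sum_le_{ll}\otimes\lambda_l(-t)$, that is, $(\rho\otimes\mathrm{id})\mathcal R_H(s)=H(s)$. Together with Lemma 1 this gives $(\rho\otimes\mathrm{id})\mathcal R(s)=T(s)$. Translation covariance is clear for each factor of (4).

### 3.3 Quasi-triangularity

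Call a finite-dimensional module *good* if the first identity in (6) holds with that module in the first factor. Each $V(z)$ is good by (1). We show that if $W_1$ and $W_2$ are good, then $\mathcal R$ acts on $W_1\otimes W_2$, taken as first factor, by $\mathcal R_{13}\mathcal R_{23}$. Coassociativity then shows that $W_1\otimes W_2$ is good.

By Lemma 2 we may evaluate the last factor on a finite-dimensional module $W_3$. Take the three modules $W_1(z+s)$, $W_2(s)$, $W_3$ over the field $\mathbb C(z)((s^{-1}))$, and work in the image of $Y^{\otimes3}$. Put $D=X_1+X_2+X_3$. For an ordering $abc$ of the three factors, $X$ acts on their tensor product as
$$X_{abc}=D+\omega_{ab}+\omega_{ac}+\omega_{bc}.$$

The operator $\mathrm{ad}\,D$ is invertible on every nonzero tridegree of total degree zero. Hence at most one element $J_{abc}$ conjugates $X_{abc}$ to $D$ and has $J_{abc}-1$ supported in nonzero tridegrees with $\beta_a\ge0\ge\beta_c$.

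Let $J_{(ab)c}$ and $J_{a(bc)}$ be the solutions of (7) with two factors grouped together. The recursion preserves the cone $\beta_a\ge0\ge\beta_c$, so
$$J_{abc}=J_{ab}\,J_{(ab)c}=J_{bc}\,J_{a(bc)} .$$
Since $\mathcal R_{23}$ is an intertwiner, it conjugates $J_{1(23)}$ to $J_{1(32)}$. Likewise $\mathcal R_{13}$ conjugates $J_{(13)2}$ to $J_{(31)2}$. With (4) this gives
$$J_{132}\mathcal R_{23}J_{123}^{-1}=(\mathcal R_H)_{23},\qquad J_{312}\mathcal R_{13}J_{132}^{-1}=(\mathcal R_H)_{13}.$$
Multiply these and use $J_{123}=J_{12}J_{(12)3}$ and $J_{312}=J_{12}J_{3(12)}$. We get
$$J_{3(12)}\,\mathcal R_{13}\mathcal R_{23}\,J_{(12)3}^{-1}=J_{12}^{-1}(\mathcal R_H)_{13}(\mathcal R_H)_{23}J_{12}=(\mathcal R_H)_{(12)3},$$
where the last step is (8). Hence $\mathcal R_{13}\mathcal R_{23}=\mathcal R_{(12)3}$. Both sides are polynomial in $z$ at each order in $s^{-1}$, so we may set $z=0$.

All tensor products of the $V(z_a)$ are therefore good, and $\mathcal R(s)$ acts on them as $T_1(s+z_1)\cdots T_k(s+z_k)$. Lemma 2 now gives the first two identities in (6). The third follows in the same way from $\Delta T=T_{02}T_{01}$.

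For unitarity, (10) gives
$$\Theta(t)=\sum_{k,l\le r}M_{kl}(-t)\,y_k(t)\otimes y_l(-t). \tag{11}$$
By (3), $\Theta(t)+\Theta_{21}(-t)$ vanishes in type D and equals $b\,S_N(t)\otimes S_N(-t)$ in type A. The latter vanishes over $Y^\flat$ by (5). So $\mathcal R_{21}(-s)\mathcal R(s)=1$ over $Y^\flat$.

For uniqueness, let $Z$ be the leading coefficient of the difference of two solutions over $Y^\flat$. The second identity in (6) makes $Z$ primitive in its first factor. The first identity, applied to $t_{ij}^{(2)}$ at leading order in $s$, shows that $Z$ commutes with $\mathfrak g\otimes1$. The symbols of its first components are thus $\mathfrak g$-invariant elements of the current algebra. Since $\mathfrak g$ modulo its centre has no invariants, $Z=0$. This proves Theorem 1. ∎

## 4 The R-matrix on finite-dimensional representations

All modules are now finite-dimensional. We assume neither irreducibility nor diagonalisability of the Cartan generators. Since $J$ is rational, $\mathcal R$ converges, or is rational, exactly when $\mathcal R_H$ does or is.

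### 4.1 Rational currents

For a finite-dimensional commutative algebra $A$, let $\mathcal E$ be the ring of finite sums
$$\sum_\alpha\big(n_\alpha+t\,p_\alpha(t)\big)q^\alpha .$$
Here $n_\alpha$ is an integer combination of idempotents, and $p_\alpha$ is a polynomial with nilpotent coefficients. We take $A$ to be generated by the coefficients of the $h_i$ on a module, or to be a tensor product of two such algebras. The ring $\mathcal E$ is stable under $t\mapsto-t$ and under tensor products. It has two further properties.

**(E1)** *A series $g$ with coefficients in $A$ is rational if and only if $\widehat g\in\mathcal E$.*

We may assume that $A$ is local. A rational $g$ is then a scalar rational function times the exponential of a nilpotent rational function. Expanding the latter in partial fractions gives $\widehat g\in\mathcal E$, and the argument reverses.

**(E2)** *An element of $\mathcal E$ that vanishes on $2\pi i\mathbb Z$ lies in $(q-1)\mathcal E$. One that vanishes on $\pi i\mathbb Z$ lies in $(q^2-1)\mathcal E$.*

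Modulo $(q-1)\mathcal E$ the exponents can be made distinct modulo $\mathbb Z$. The sequences $k\mapsto k^je^{2\pi i\alpha k}$ are then linearly independent. The second statement follows by rescaling $t$.

**Lemma 3.** *On every module, $E(u)$ and $F(u)$ are rational and $\lambda_i-\lambda_j\in\mathcal E$.*

*Proof.* The first claim follows from Lemma 1. For each $j<N$ there is a homogeneous $x\in\mathfrak g$ supported on the first superdiagonal with $x_{j,j+1}\ne0$. In type D with $j=r$ this uses that $v_r$ is odd. Put $\tilde x=x\otimes1+1\otimes x$. By (Y1),
$$H\,(E\tilde xE^{-1})=(F^{-1}\tilde xF)\,H.$$
The $(j,j+1)$ entry on the right is $x_{j,j+1}h_{j+1}$. On the left it is $h_j$ times a rational function. So $h_j^{-1}h_{j+1}$ is rational, and (E1) applies. ∎

### 4.2 The values at $2\pi i\mathbb Z$

In this subsection we are in type A, or in type D with $\kappa=0$. Then all $M_{ik}$ are exponential polynomials vanishing on $2\pi i\mathbb Z$. Call a module *convergent* if $T(u)$ converges on it for large $u$.

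**Lemma 4.** *On every module and for every $x\in Y$, the commutator $[\lambda_i(t),x]$ is an exponential polynomial vanishing on $2\pi i\mathbb Z$. In type A, every module becomes convergent after multiplying $T(u)$ by a series of central operators.*

*Proof.* By Lemma 1,
$$E(s)^{-1}\big(q^s\rho(\lambda_i)\otimes1+1\otimes\lambda_i\big)E(s)=(\rho\otimes\mathrm{id})\Delta_s\lambda_i ,$$
and the right side is polynomial in $s$ at each order in $t$. The rational function $E^{-1}(1\otimes\lambda_i)E-1\otimes\lambda_i$ vanishes at $s=\infty$. It therefore equals minus the sum of the principal parts in $s$ of $E^{-1}(e^{st}\rho(\lambda_i)\otimes1)E$. These are exponential polynomials in $t$ and depend linearly on the $M_{ik}(t)$.

This proves the first claim for the coefficients of $E$. The argument for $F$ is the same, and $H$ commutes with $\lambda_i$. The Leibniz rule gives the claim for all $x$.

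Choose a linear complement to the centre in the even part of the image of $Y$. The component of $\lambda_1$ in this complement is a linear function of $\mathrm{ad}\,\lambda_1$, and so is an exponential polynomial. Divide $T(u)$ by the series whose transform is the central component of $\lambda_1$. This preserves (1) and makes $h_1$ convergent. By Lemma 3 the whole of $T$ then converges. ∎

The next statement is the key step, and it covers non-split extensions as well as irreducible modules.

**Proposition 5.** *Let $W$ be convergent and let $t_0\in2\pi i\mathbb Z$.*

1. *Each $\lambda_i(t_0)$ commutes with the action of $Y$.*
2. *$\lambda_N(t_0)=\widehat t_{jj}(t_0)$ for every $j$ with $\sigma_j=\sigma_N$.*
3. *For $i\le r$, the operator $\lambda_i(t_0)$ depends only on $\sigma_i$.*

*Proof.* Part 1 follows from Lemma 4, because $\lambda_i$ is entire.

For part 2, note that $t_{NN}$ is the series $h_1$ for the reversed basis. So $\mu=\widehat t_{NN}(t_0)$ is central on every convergent module. Apply (8) for the reversed basis to convergent modules $W,W'$. At $t=t_0$ its right side is central and commutes with $J(s)$. Hence $\mu$ acts on $W(s)\otimes W'$ as
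$$e^{st_0}\mu\otimes1+1\otimes\mu$$
for generic $s$. The contour integral defining $\mu$ is continuous in $s$, so this also holds at $s=0$.

Let $W^*$ be the dual module defined by the anti-automorphism $T\mapsto T^{-1}$. It is convergent. The evaluation pairing is a module map onto the trivial module, where $\mu=0$. Therefore $\mu_{W^*}=-(\mu_W)^*$.

On the other hand, $(T^{-1})_{NN}=h_N^{-1}$. So $t_{NN}(u)$ acts on $W^*$ as the transpose of $h_N(u)^{-1}$, and $\mu_{W^*}=-\lambda_N(t_0)^*$. Hence $\lambda_N(t_0)=\mu$.

Even root vectors act nilpotently on $W$. By (Y1), products of their exponentials that represent Weyl group elements permute the $t_{jj}(u)$ by conjugation. They do so transitively on indices of equal parity; in type D this uses $m=n+1\geq 2$. Since $\mu$ is central, part 2 follows.

For part 3, apply part 2 to the upper left $i\times i$ block, using (Y3). It gives $\lambda_i(t_0)=\widehat t_{jj}(t_0)$, where $j$ is the first index with $\sigma_j=\sigma_i$. ∎

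### 4.3 The prefactor for $\mathfrak{gl}(m|n)$

We first consider modules on which $T(u)$ is rational. These include all subquotients of tensor products of evaluation modules.

**Theorem 2.** *In type A, let $T(u)$ be rational on $W$ and $W'$, and put*
$$\Phi(t)=m\,\lambda_1(t)\otimes\lambda_1(-t)-n\,\lambda_N(t)\otimes\lambda_N(-t).$$
*The following are equivalent:*

* *$\mathcal R(s)$ converges on $W\otimes W'$ for large $s$;*
* *$\mathcal R(s)$ is rational on $W\otimes W'$;*
* *$\Phi$ vanishes on $2\pi i\mathbb Z$.*

*Suppose also that $W$ and $W'$ are irreducible. Let $\delta_+,\delta_-$ be the transforms of any eigenvalues of $t_{11}(u),t_{NN}(u)$ on $W$, define $\delta'_\pm$ likewise for $W'$, and write*
$$m\,\delta_+(t)\delta_+'(-t)-n\,\delta_-(t)\delta_-'(-t)=\sum_\alpha n_\alpha q^\alpha .$$
*Then $\mathcal R(s)$ is a rational matrix times the Stirling series of $\prod_\alpha\Gamma(s+\alpha)^{n_\alpha}$.*

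*Proof.* All $\lambda_k$ lie in $\mathcal E$, so (5) gives $y_k\equiv\sigma_k\lambda_k/(q-1)$ modulo $\mathcal E$. By Proposition 5 and (E2), $\lambda_k$ is congruent modulo $(q-1)\mathcal E$ to $\lambda_1$ for $k\le m$, and to $\lambda_N$ for $k>m$. Hence
$$\Theta\equiv\frac{\Phi}{q-1}\pmod{\mathcal E}. \tag{12}$$
If $\mathcal R_H$ converges, then $\Theta$ is entire, so $\Phi$ vanishes on $2\pi i\mathbb Z$. If $\Phi$ vanishes there, then $\Theta\in\mathcal E$ by (E2), and $\mathcal R_H$ is rational by (E1). A rational series converges.

On an irreducible module, $\lambda_1(t_0)$ and $\lambda_N(t_0)=\widehat t_{NN}(t_0)$ are scalars, equal to $\delta_+(t_0)$ and $\delta_-(t_0)$. So $\Phi$ can be replaced by $\sum n_\alpha q^\alpha$ in (12). The resulting scalar factor $g(s)=1+O(s^{-1})$ obeys
$$\frac{g(s+1)}{g(s)}=\prod_\alpha(s+\alpha)^{n_\alpha}.$$
Since $\sum n_\alpha=\sum\alpha n_\alpha=0$, the stated Stirling series is the unique such solution. ∎

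On $V\otimes V$ the universal R-matrix is exactly Yang's matrix $1-P/s$. By contrast, let $K_\alpha$ be the irreducible evaluation module of highest weight $(\alpha,\dots,\alpha\,|\,0,\dots,0)$. It has $\delta_+=q^\alpha-1$ and $\delta_-=0$, so the prefactor on $K_\alpha\otimes K_\alpha$ is
$$\left(\frac{\Gamma(s)^2}{\Gamma(s+\alpha)\Gamma(s-\alpha)}\right)^m .$$
For $\mathfrak{gl}(2|2)$, gamma functions thus return on the 16-dimensional multiplets with $\alpha\notin\mathbb Z$. Some condition on the Berezinian is therefore needed in the next theorem.

### 4.4 Vanishing dual Coxeter number

**Theorem 3.** *The universal R-matrix of $Y^\flat$ converges on all pairs of finite-dimensional modules if and only if the dual Coxeter number is zero. More precisely:*

1. *For $\mathfrak{gl}(n|n)$ with $\mathrm{Ber}=1$, it is rational on every pair. Thus $P\,\mathcal R(s):W(s)\otimes W'\to W'\otimes W(s)$ is a natural, unitary, rational commutativity constraint compatible with tensor products.*
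2. *For $\mathfrak{osp}(2n+2|2n)$, the series $\mathcal R_H(s)^2$ is rational on every pair, so $\mathcal R(s)$ is algebraic. On $V\otimes V$ it equals $(1-s^{-2})^{-1/2}R(s)$.*
3. *In all other cases it diverges on some pair of irreducible modules.*

*Proof.* In type A we need the effect of adding a common series $\chi(t)$ to all $\lambda_i$. By (5), this adds $\sigma_kq^{-\gamma_k}\chi/(q-1)$ to $y_k$ and $\chi\,(q^{m-n}-1)/(q-1)$ to $\zeta$. Made in the first or the second tensor factor, it changes $\Theta$ by
$$\frac{\chi(t)\otimes\zeta(-t)}{q-1}\qquad\text{or}\qquad S_N(t)\otimes\chi(-t), \tag{13}$$
respectively.

*Part 1.* Here $m=n$ and $\zeta=S_N=0$. So neither $\zeta$ nor $\Theta$ changes if every $\lambda_i$ is replaced, in both factors, by $\bar\lambda_i=\lambda_i-\lambda_1$. By Lemma 3, $\bar\lambda_i\in\mathcal E$.

The central twist of Lemma 4 leaves the $\bar\lambda_i$ unchanged, so Proposition 5 applies to them. At $t_0\in2\pi i\mathbb Z$ they vanish for $i\le n$ and take a common value for $i>n$. Evaluating $\sum_j\sigma_jq^{\gamma_j}\bar\lambda_j=0$ at $t_0$ shows that $n$ times this value is zero.

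Hence all $\bar\lambda_i$ lie in $(q-1)\mathcal E$. By (5), the corresponding $y_k$ lie in $\mathcal E$, and so does $\Theta$. Thus $\mathcal R_H$ is rational. The remaining properties follow from Theorem 1.

*Part 2.* For $\kappa=0$, relation (9) and Lemma 3 give $2\lambda_1=\lambda_1-\lambda_N\in\mathcal E$. So every module is convergent. Let $t_0\in2\pi i\mathbb Z$. Proposition 5(2) gives $\lambda_N(t_0)=\lambda_1(t_0)$, while $\lambda_N=-\lambda_1$. Hence $\lambda_1(t_0)=0$.

By (Y4), the series $h_r(2u)$ and $h_{r'}(2u)$ are the diagonal Gauss entries of a convergent action of the Yangian of $\mathfrak{gl}(0|2)$. Their transforms are $\lambda_r(t/2)$ and $\lambda_{r'}(t/2)$. By Proposition 5(3), $\lambda_r-\lambda_{r'}$ therefore vanishes on all of $\pi i\mathbb Z$.

At $t_0$, relations (9) give $\lambda_r(t_0)+\lambda_{r'}(t_0)=0$, so $\lambda_r(t_0)=0$. Since $v_1$ is even and $v_r$ is odd, Proposition 5(3) gives $\lambda_i(t_0)=0$ for all $i\le r$. By Lemma 3 and (E2),
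$$\lambda_r-\lambda_{r'}\in(q^2-1)\mathcal E,\qquad\lambda_j-\lambda_{j+1}\in(q-1)\mathcal E\quad(j<r).$$
On the other hand, (2) and (10), with $\sigma_r=-1$ and $d_r=\kappa+1$, give
$$\lambda_r-\lambda_{r'}=(1-q^2)\,y_r,\qquad\lambda_j-\lambda_{j+1}=(1-q^{-\sigma_j})\,y_j+(1-q^{\sigma_{j+1}})\,y_{j+1}.$$
Descending induction shows that every $y_j$ lies in $\mathcal E$. Since $\varphi=-b/2$, we have $2M_{kl}\in\mathbb Z[q^{\pm1}]$. Then (11) gives $2\Theta\in\mathcal E$, so $\mathcal R_H^2$ is rational. On $V\otimes V$ the R-matrix is $f(s)R(s)$, with $f^2=(1-s^{-2})^{-1}$.

*Part 3.* In type D with $\kappa\ne0$, the function $\varphi$ has a pole at $t=\pi i/\kappa$. So $f(s)R(s)$ diverges.

In type A with $d=m-n\ne0$, take $K_\alpha$ with $\alpha\notin\mathbb Z$. On it $\zeta$ is a scalar series. Twisting by $\chi=-(q-1)\zeta/(q^d-1)$ makes it a $Y^\flat$-module. By (13), twisting both factors replaces $\Theta$ by
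$$\Theta-\frac{\zeta(t)\zeta(-t)}{q^d-1}.$$
At $t_0=2\pi i$ we have $\zeta(\pm t_0)=m\,\delta_+(\pm t_0)$ by Proposition 5. By (12), the residue at $t_0$ is
$$\Big(m-\frac{m^2}{d}\Big)\delta_+(t_0)\delta_+(-t_0)=-\frac{mn}{d}\,(e^{2\pi i\alpha}-1)(e^{-2\pi i\alpha}-1)\neq0 .$$
So the new $\Theta$ is not entire, and $\mathcal R$ diverges. ∎

## 5 Discussion

The cancellation found in [7] is the simplest instance of a statement about all finite-dimensional representations. Gamma functions come from poles of $\Theta(t)$. In the convergent cases the possible residues are built from central operators. The antipode and the Weyl group, together with the Berezinian or orthogonality relation, force these residues to vanish. The rational fundamental prefactor found in [8] for $|m-n|=1$ does not extend in this way, by Theorem 3(3). Since the universal R-matrix of $Y^\flat$ is unique, Theorem 3 does not depend on a choice of normalisation.

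Several cases lie outside these results. We have not treated $\mathfrak{osp}(2m+1|2n)$ or the exceptional superalgebras; $\mathfrak d(2,1;\alpha)$, whose dual Coxeter number also vanishes, is the natural next case. Modules of the $\mathfrak{psl}(n|n)$ Yangian are covered only when they extend to $\mathfrak{pgl}(n|n)$. The infinite-dimensional representations that occur in the two gauge theories need a separate argument, because Proposition 5 uses finite dimensionality. Finally, nothing here concerns the centrally extended algebra [2] that governs scattering at finite coupling.
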